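\documentclass[fleqn]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\aut}{\mathcal{B}}
\newcommand{\SigmaI}{\Sigma_I}
\newcommand{\SigmaO}{\Sigma_O}
\newcommand{\delaygame}[1]{\Gamma\!_{f}(#1)}
\newcommand{\tp}[1]{\langle #1 \rangle}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\me}{\mathfrak{e}}
\newcommand{\thy}{\mathrm{th}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Unb}{\mathrm{Unb}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Loop}{\mathrm{Loop}}

\title{Church's Problem for WMSO$+$U:\\Finite-state Strategies with and without Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
\noindent Games with winning conditions in weak monadic second-order logic with the unbounding quantifier (WMSO$+$U) can be solved, also with bounded lookahead. Their winner may need infinite memory, though, so this does not answer Church's question of whether a specification can be implemented by a finite-state machine.

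We show that Church's question is decidable without lookahead, with bounded lookahead, and with regular lookahead on the whole input. The last result says that one can decide whether a WMSO$+$U relation has an MSO-definable uniformization. All three hold for every condition whose complement is $\omega$BS-regular. We also show that WMSO$+$U with path quantifiers is effectively equivalent to MSO on regular trees. Hence, it is decidable whether one of its sentences has a regular model.
\end{abstract}

\section{Introduction}

A reactive system turns an infinite stream of inputs into an infinite stream of outputs. Church~\cite{Church63} asked for an algorithm that takes a specification relating the two streams and either builds a finite-state machine satisfying it or reports that there is none. For $\omega$-regular specifications, B\"uchi and Landweber~\cite{BL69} provided one by proving two facts: the associated infinite game can be solved, and its winner needs only finite memory.

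Beyond the $\omega$-regular specifications, the second fact may fail. Solving the game and solving Church's problem are then separate tasks, and the latter can be very hard. For mean-payoff expressions, for example, it is equivalent to Hilbert's tenth problem over the rationals~\cite{Velner14}. In this work, we solve it for specifications that express boundedness and unboundedness, and we allow the machine to look ahead.

\paragraph{Delay Games.}
In a delay game, the output player may see some future inputs before she commits to an output. Hosch and Landweber~\cite{HL72} showed how to decide whether bounded lookahead lets her win an $\omega$-regular game. Holtmann, Kaiser, and Thomas~\cite{HKT12} proved that unbounded finite lookahead adds no power, and Klein and Zimmermann~\cite{KZ16} determined the complexity and the necessary lookahead. A winning strategy is a function contained in the specification, i.e., a uniformization. If the whole input may be inspected, then Siefkes' theorem~\cite{Siefkes75} applies: every $\omega$-regular relation has a uniformization definable in monadic second-order logic (MSO). Thus, in each of these settings, a finite-state solution exists as soon as any solution does.

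\paragraph{WMSO$+$U.}
The unbounding quantifier~\cite{Boj04} states that a formula holds for arbitrarily large finite sets. Adding it to MSO leads to undecidability~\cite{BPT16}. Adding it to weak MSO yields the decidable logic WMSO$+$U~\cite{Boj11}, which defines, for instance,
\[ B_0 = \{ a^{n_0} b a^{n_1} b a^{n_2} b \cdots \mid \limsup\nolimits_i n_i = \infty \}. \]
Boja\'nczyk~\cite{Boj14} proved that the extension WMSO$+$UP by path quantifiers is decidable on infinite trees, and thereby solved games with WMSO$+$U winning conditions. Zimmermann~\cite{Zim15} extended this to delay games with bounded lookahead and showed that bounded lookahead does not always suffice (see also~\cite{Zim15b}).

None of these results decides whether there is a finite-state solution. For example, over the alphabet $\{a,b\}$, require that the output is in $B_0$ or that each output letter equals the next input letter. The output player wins without lookahead by producing a word in $B_0$. No finite-state strategy does so: her opponent refutes her first prediction and then repeats one letter, which makes her output ultimately periodic. With one letter of lookahead, she has a finite-state winning strategy.

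Finite-state strategies are known to suffice for special conditions such as Prompt-LTL~\cite{KPV09} and parity conditions with costs~\cite{FZ14}, and Winter and Zimmermann~\cite{WZ20} transfer such results to delay games. To our knowledge, Church's problem for WMSO$+$U itself has been open, even without lookahead.

\paragraph{Our Contribution.}
We work with a larger class of specifications, those whose complement is accepted by an $\omega$BS-automaton~\cite{BC17}. It contains WMSO$+$U, the $\omega$B-regular and the $\omega$S-regular conditions, and it is closed under universal set quantification. For this class, we decide whether there is
\begin{enumerate}
\item a finite-state winning strategy without lookahead, or with a given lookahead,
\item a finite-state winning strategy with some bounded lookahead,
\item an MSO-definable uniformization,
\end{enumerate}
and we compute one if it exists (Theorems~\ref{thm_games} and~\ref{thm_unif}). It follows that one can decide whether two $\omega$BS-regular languages are separated by an $\omega$-regular one. We then turn to branching time. Every WMSO$+$UP sentence can be translated into an MSO sentence with the same regular models (Theorem~\ref{thm_trees}), so the existence of a regular model is decidable.

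That a finite-state object satisfies a boundedness requirement as soon as it satisfies an $\omega$-regular weakening is a known principle~\cite{Boj04,KPV09,Boj15}. Once unboundedness is involved as well, no $\omega$-regular condition over the same alphabet can play this role (see Section~\ref{sec_games}). Instead, we let the output player announce the possible effects of the loops of her strategy. An $\omega$-regular condition cannot tell when she revisits a state, but we show that it can still verify these announcements.

Our other tools are Simon's factorization forests~\cite{Simon90} and Colcombet's stabilisation semigroups~\cite{Col13}. The fixed point in Section~\ref{sec_unif} is in the spirit of the covering algorithms of Place and Zeitoun~\cite{PZ18}. Section~\ref{sec_trees} uses the composition method, as applied to the unbounding quantifier in~\cite{BT12,Parys18}.

\section{Definitions}

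Alphabets are finite and non-empty. We write $\Sigma^+$ and $\Sigma^\omega$ for the non-empty finite and the infinite words over $\Sigma$. We identify words over $\SigmaI \times \SigmaO$ with pairs of words of equal length, and call the first component the projection. An element~$e$ of a semigroup is idempotent if $ee = e$.

\paragraph{Automata.}
An $\omega$BS-automaton~\cite{BC17} is a nondeterministic automaton with a finite set~$Q$ of states, an initial state, and a finite set~$C$ of counters, each of which is a B-counter or an S-counter. A transition reads a letter and increments, resets, or ignores each counter. The transitions that reset a counter~$c$ cut a run into \emph{$c$-segments}. The \emph{size} of a $c$-segment is its number of increments of~$c$. A B-segment is a $c$-segment for some B-counter~$c$, and likewise for S.

An infinite run from the initial state is accepting if every counter~$c$ is reset infinitely often, and the sizes of the $c$-segments are bounded if $c$ is a B-counter and tend to infinity if $c$ is an S-counter. The accepted languages are called $\omega$BS-regular. We rely on the following facts.
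\begin{itemize}
\item The $\omega$BS-regular languages include the $\omega$-regular ones, they are effectively closed under union, intersection, and projection, and their emptiness problem is decidable~\cite{BC17}.
\item Every language defined in WMSO$+$U is effectively $\omega$BS-regular~\cite{Boj11}. As the logic is closed under negation, so is its complement.
\item Let $\mu$ be a morphism from $\Sigma^+$ to a finite semigroup. There is a bound~$h$ such that every word has a \emph{factorization tree} of height at most~$h$~\cite{Simon90}. The leaves of such a tree are the letters of the word. Every inner node has two children, or has children whose words all have the same idempotent image under~$\mu$.
\item Cost monadic logic extends MSO on finite words by positive occurrences of $|X| \le N$. A sentence defines the function that maps a word to the least $N$ making the sentence true, or to $\infty$. Given two such functions, it is decidable whether there is a set of words on which the first is bounded and the second is not~\cite{Col13}.
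\end{itemize}

\paragraph{Games with Delay.}
We use the notation of~\cite{Zim15}. A delay function~$f$ assigns a positive integer to every round $i = 0,1,2,\ldots$, and it is constant if $f(i) = 1$ for all $i > 0$. Let $L \subseteq (\SigmaI \times \SigmaO)^\omega$. In round~$i$ of the game~$\delaygame{L}$, Player~$I$ appends $f(i)$ letters to the input, and then Player~$O$ appends one letter to the output. She wins if the resulting pair of infinite words is in~$L$. For constant~$f$, her lookahead is $f(0)-1$. Hence, $f(0) = 1$ gives the delay-free game.

A strategy for Player~$O$ maps the input produced so far to her next letter. It is \emph{finite-state} if this letter is determined by the state that some deterministic finite automaton reaches on that input. If $L$ is $\omega$-regular and $f$ is constant, then it is decidable whether she wins, and if she does, a finite-state winning strategy can be computed~\cite{BL69}. It is also decidable whether she wins for some constant~$f$~\cite{HL72}.

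A \emph{regular uniformization} of $L$ is a function from $\SigmaI^\omega$ to $\SigmaO^\omega$ whose graph is $\omega$-regular, i.e., MSO-definable, and contained in~$L$.

\section{An Equivalence Relation for Languages}
\label{sec_types}

Fix an $\omega$BS-automaton~$\aut$ over $\Sigma$ and let $B$ be its language. A finite-state strategy cannot prevent its loops from being repeated. Therefore, we compare the behavior of $\aut$ on sets of words, rather than on single words as in~\cite{Zim15}.

In a finite run, we distinguish three \emph{kinds} of $c$-segments: the first, the last, and the inner ones. If $c$ is not reset, then the only $c$-segment is both first and last. A \emph{profile} consists of a source state, a target state, a set of counters, and one requirement for every counter and every kind. The possible requirements, from weakest to strongest, are
\[
\text{``${\le}\,N$'', ``${=}\,0$'' for B-counters,} \qquad \text{``${\ge}\,0$'', ``${\ge}\,1$'', ``${\ge}\,n$'' for S-counters.}
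\]
Here, $N$ and $n$ are parameters ranging over the positive integers. A non-empty finite run \emph{meets} the profile for $(N,n)$ if it leads from the source to the target, resets exactly the given counters, and the size of every segment satisfies the requirement for its counter and kind. This is preserved by increasing $N$ and by decreasing~$n$.

The \emph{type}~$\tp{X}$ of a language $X \subseteq \Sigma^+$ is the set of profiles with the following property: there is an $N$ such that, for every~$n$, some run on some word of $X$ meets the profile for $(N,n)$. We order types by inclusion, written $\le$. Having the same type is a congruence, in the following strong sense.

\begin{lemma}
\label{lem_congruence}
We have $\tp{X \cup Y} = \tp{X} \cup \tp{Y}$. Moreover, if $\tp{X} \le \tp{X'}$ and $\tp{Y} \le \tp{Y'}$, then
\begin{enumerate}
\item $\tp{XY} \le \tp{X'Y'}$ and $\tp{X^+} \le \tp{X'^+}$, and
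\item if $XY^\omega$ intersects $B$, then so does $X'Y'^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a profile is in $\tp{X \cup Y}$, then one of $X$ and $Y$ supplies the runs for infinitely many~$n$, and hence for all~$n$. This proves the equation.

The other claims follow from one exchange argument. Fix $N$. As there are finitely many profiles, there is an $m \ge 1$ such that every profile met for $(N,m)$ by a run on a word of $X$ belongs to $\tp{X}$, and likewise for $Y$. Also, a single $N'$ witnesses all memberships in $\tp{X'}$ and $\tp{Y'}$.

A \emph{piece} is a run on a word of $X$ (of $Y$) whose B-segments have size at most~$N$. Among the profiles it meets for $(N,m)$, take the one with the strongest requirements. For every~$n$, some run on a word of $X'$ (of $Y'$) meets this profile for $(N',n)$. We call such a run an \emph{$n$-copy} of the piece.

Let $\rho$ be a finite or infinite run that is a concatenation of pieces and whose B-segments have size at most~$N$. Replace every piece by a copy. Sources, targets, and sets of reset counters are preserved, so we obtain a run~$\rho'$. Each of its segments has one of two forms.

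First, it may be an inner segment of an $n$-copy. Then it satisfies, for $(N',n)$, every requirement that all inner segments of the same counter in the original piece satisfy for $(N,m)$.

Second, it may be composed of first and last segments of consecutive copies. The corresponding parts of the pieces form a segment of~$\rho$, which has the same kind if $\rho$ is finite. Let $s$ be its size.
\begin{itemize}
\item For a B-counter, at most $s$ of the parts have positive size. So the new size is at most $sN'$.
\item For an S-counter, $s \ge 1$ implies that the new size is positive. If $s \ge nm$, then some part has size at least $m$, or at least $n$ parts have positive size. So the new size is at least~$n$, provided that all copies involved are $n$-copies.
\end{itemize}

For the first claim, take a profile in $\tp{XY}$ or $\tp{X^+}$, witnessed by~$N$. Given~$n$, pick a run~$\rho$ that meets it for $(N,nm)$ and replace all pieces by $n$-copies. By the above, $\rho'$ meets the profile for $(NN',n)$.

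For the second claim, let $\rho$ be an accepting run on a word of $XY^\omega$ and let $N$ bound its B-segments. Replace the $i$-th piece by an $i$-copy, for $i = 1,2,\ldots$ Then $\rho'$ resets every counter infinitely often, and its B-segments have size at most $NN'$. For every~$n$, almost all S-segments of $\rho$ have size at least $nm$, and almost all copies are $n$-copies. Hence, almost all S-segments of $\rho'$ have size at least~$n$. Thus, $\rho'$ is accepting. \qed
\end{proof}

Let $K$ be the set of types of regular subsets of $\Sigma^+$. There are at most $|Q|^2 \cdot 54^{|C|}$ profiles, so $K$ is finite. By Lemma~\ref{lem_congruence}, the equations $\tp{X}\tp{Y} = \tp{XY}$ and $\tp{X}^+ = \tp{X^+}$ define monotone operations on~$K$. Inclusions between languages yield inequalities between types, e.g., $\kappa \le \kappa^+$ and $\kappa^+\kappa^+ \le \kappa^+$.

We call a pair $(\kappa,\lambda) \in K^2$ \emph{safe} if $XY^\omega \cap B = \emptyset$ for some $X$ of type~$\kappa$ and $Y$ of type~$\lambda$. By Lemma~\ref{lem_congruence}, this then holds for all $X$ and $Y$ with $\tp{X} \le \kappa$ and $\tp{Y} \le \lambda$.

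\begin{lemma}
\label{lem_effective}
The set~$K$, its operations, the types of the letters, and the safe pairs are computable from~$\aut$.
\end{lemma}

\begin{proof}
Let $X$ be regular and fix a profile. View runs as words over the transitions. Let $Z$ be the regular set of runs on words of $X$ that have the prescribed source, target, and reset counters, and satisfy all requirements that do not mention $N$ or~$n$. Let $g$ map a run in $Z$ to the largest size of a B-segment, and every other word to~$\infty$. Let $g'$ map a run to the least size of a segment with requirement~``${\ge}\,n$'', or to $\infty$ if there is none. Both functions are definable in cost monadic logic. The profile is in $\tp{X}$ if and only if $g'$ is unbounded on some set on which $g$ is bounded. Thus, $\tp{X}$ is computable.

Now start with the empty language and the letters, and apply union, concatenation, and iteration, keeping one regular expression per type, until no new type appears. By Lemma~\ref{lem_congruence}, this yields all of~$K$. Safety of a pair is an emptiness test for the intersection of $B$ with an $\omega$-regular language. \qed
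\end{proof}

\section{Reducing Finite-state Synthesis to $\omega$-regular Games}
\label{sec_games}

In this section, we solve Church's problem without lookahead and with bounded lookahead.

\begin{theorem}
\label{thm_games}
Given an $\omega$BS-automaton for the complement of $L \subseteq (\SigmaI \times \SigmaO)^\omega$, one can compute a finite set~$K$ and an $\omega$-regular language~$W$ over $\SigmaI \times (\SigmaO \times K)$ such that the following are equivalent for every constant delay function~$f$:
\begin{enumerate}
\item Player~$O$ has a finite-state winning strategy for $\delaygame{L}$.
\item Player~$O$ wins $\delaygame{W}$.
\end{enumerate}
Hence, it is decidable whether she has a finite-state winning strategy for a given constant~$f$, and whether she has one for some constant~$f$. If so, such a strategy can be computed.
\end{theorem}

By a \emph{graph}, we mean a finite directed multigraph with an initial vertex and edges labeled by letters from~$\Sigma$. It \emph{avoids} $B$ if no infinite path from the initial vertex has its label in~$B$. The plays consistent with a finite-state strategy are the paths of a graph, so we need an $\omega$-regular description of the graphs that avoid~$B$.

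No condition on the labels of paths alone can do this. The language~$B_0$ from the introduction contains no ultimately periodic word. So an $\omega$-regular condition that admits all graphs avoiding $B_0$ contains every ultimately periodic word, and is therefore universal. But the graph with one vertex and loops labeled $a$ and $b$ does not avoid~$B_0$.

Therefore, we add information to the edges. An \emph{annotation} of a graph assigns an element of $K$ to every edge, which turns the labels of paths into words over $\Sigma \times K$. For a non-empty finite word or path~$w$, let $\|w\| \in K$ be the product of its annotations. Let $W$ be the set of infinite words over $\Sigma \times K$ such that
\begin{description}
\item[(W1)] every letter~$(a,\kappa)$ of the word satisfies $\tp{\{a\}} \le \kappa$, and
\item[(W2)] for every factorization $w_0 w_1 w_2 \cdots$ into non-empty words and every idempotent~$e$ with $\|w_i\| = e$ for all $i \ge 1$, we have $e^+ = e$ and the pair $(\|w_0\|e, e)$ is safe.
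\end{description}
The words violating (W2) form a finite union of sets
\[ \{w \mid \|w\| = \kappa\} \cdot \{w \mid \|w\| = e\}^\omega . \]
Thus, $W$ is $\omega$-regular, and it is computable by Lemma~\ref{lem_effective}. An annotation is \emph{valid} if every infinite path from the initial vertex yields a word in~$W$.

\begin{lemma}
\label{lem_graphs}
A graph avoids $B$ if and only if it has a valid annotation.
\end{lemma}

\begin{proof}
First, assume that the graph avoids~$B$. Let $\Loop(v)$ be the regular set of labels of non-empty paths from $v$ to~$v$. Associate the language $a \cdot \Loop(v)^*$ with every edge that has label~$a$ and target~$v$, and annotate the edge by the type of this language. Then (W1) holds.

For a non-empty path~$w$ from $u$ to~$v$, let $X_w$ be the concatenation of the languages of its edges. It has type~$\|w\|$, it consists of labels of paths from $u$ to~$v$, and it satisfies $X_w \Loop(v)^* = X_w$.

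Consider an infinite path from the initial vertex with a factorization as in (W2). Since the graph is finite, there are $1 \le i < j$ such that $w_i$ and $w_j$ end in the same vertex~$v$. Put $x = w_0 \cdots w_i$ and $y = w_{i+1} \cdots w_j$. Then $\|x\| = \|w_0\|e$ and $\|y\| = e$. From $X_y \subseteq \Loop(v)$ we obtain
\[ X_y^+ \subseteq X_y \Loop(v)^* = X_y, \]
and hence $e^+ = e$. Every word in $X_x X_y^\omega$ labels a path from the initial vertex, so $(\|w_0\|e,e)$ is safe. Thus, the annotation is valid.

Now, assume that a valid annotation is given. Remove all vertices and edges that are not on an infinite path from the initial vertex~$v_0$. Let $Z(u,\kappa,v) \subseteq \Sigma^+$ be the set of labels of paths~$w$ from $u$ to $v$ with $\|w\| = \kappa$. We claim
\begin{equation}
\label{eq_sound}
\tp{Z(u,\kappa,v)} \le \kappa .
\end{equation}
Map every such path to the triple $(u,\kappa,v)$, and every sequence of edges that is not a path to a zero element. This is a morphism into a finite semigroup. Let $Z_h(u,\kappa,v)$ contain the labels of those paths that have a factorization tree of height at most~$h$. By Simon's theorem, it suffices to prove (\ref{eq_sound}) for every $Z_h$, which we do by induction on~$h$.

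The set $Z_h(u,\kappa,v)$ is contained in a finite union of languages of the following three forms. By Lemma~\ref{lem_congruence}, it is enough to bound the type of each.
\begin{itemize}
\item The label of an edge annotated by~$\kappa$. Its type is at most $\kappa$ by (W1).
\item A product $Z_{h-1}(u,\kappa_1,u')\, Z_{h-1}(u',\kappa_2,v)$ with $\kappa_1\kappa_2 = \kappa$. Its type is at most $\kappa$ by the induction hypothesis.
\item A non-empty language $Z_{h-1}(v,\kappa,v)^+$, where $u = v$ and $\kappa$ is idempotent. Then there is a cycle~$y$ at $v$ with $\|y\| = \kappa$. Applying (W2) to a path that reaches $v$ and repeats $y$ forever gives $\kappa^+ = \kappa$. So the type is at most~$\kappa$.
\end{itemize}
This proves (\ref{eq_sound}). Finally, take any infinite path from~$v_0$. By Ramsey's theorem, it has a factorization as in (W2) in which all factors end in the same vertex~$v$. Its label lies in $Z(v_0,\|w_0\|e,v)\, Z(v,e,v)^\omega$. By (\ref{eq_sound}) and the safety of $(\|w_0\|e,e)$, this set is disjoint from~$B$. \qed
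\end{proof}

We can now prove Theorem~\ref{thm_games}.

\begin{proof}
Let $B$ be the complement of~$L$, let $\Sigma = \SigmaI \times \SigmaO$, and define $K$ and $W$ as above. Fix a constant~$f$ and let $d = f(0)-1$.

Every finite-state strategy induces a graph. Besides a fresh initial vertex, its vertices are the pairs of a state of the strategy and a word in $\SigmaI^d$, which stores the input letters that have not been answered yet. There is one edge for each possible move of Player~$I$. It updates both components and is labeled by the oldest unanswered input letter together with the answer of the strategy. The labels of the infinite paths from the initial vertex are exactly the outcomes consistent with the strategy. Moreover, the $i$-th edge of the path is determined when Player~$O$ moves in round~$i$.

If a finite-state strategy wins $\delaygame{L}$, then its graph avoids $B$ and has a valid annotation by Lemma~\ref{lem_graphs}. Player~$O$ wins $\delaygame{W}$ by following the strategy and adding the annotation of the current edge to each move.

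Conversely, if she wins $\delaygame{W}$, then she has a finite-state winning strategy, as $W$ is $\omega$-regular. Its graph is a graph over $\Sigma$ with a valid annotation, so it avoids $B$ by Lemma~\ref{lem_graphs}. Dropping the annotations from her moves gives a finite-state winning strategy for $\delaygame{L}$.

The remaining claims follow by applying~\cite{BL69} and~\cite{HL72} to~$W$. \qed
\end{proof}

The set~$K$ is at most doubly exponential in the size of~$\aut$, and the complement of $W$ is accepted by a B\"uchi automaton with $\mathcal{O}(|K|^2)$ states. So $W$ has a deterministic parity automaton of triply-exponential size. In the delay-free case, this bounds the size of a smallest finite-state winning strategy. By~\cite{KZ16}, one more exponential bounds the necessary lookahead.

The Holtmann-Kaiser-Thomas theorem fails for WMSO$+$U~\cite{Zim15}, but it does hold for finite-state solutions. Indeed, if $R$ is the graph of a continuous regular uniformization of~$L$, then Player~$O$ wins $\delaygame{R}$ for some~$f$, and thus with a finite-state strategy for a constant~$f$~\cite{HKT12}. Conversely, every finite-state winning strategy for a constant~$f$ is a continuous regular uniformization.

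\begin{corollary}
Given an $\omega$BS-automaton for the complement of~$L$, it is decidable whether $L$ has a continuous regular uniformization.
\end{corollary}

\section{Regular Lookahead on the Whole Input}
\label{sec_unif}

We now drop continuity, which makes a difference. The condition in Section~5 of~\cite{Zim15} cannot be won with bounded lookahead, but it has a regular uniformization: at the start of each finite maximal input block, look up its last letter. On the other hand, the condition ``the output is in $B_0$'' has many uniformizations and no regular one.

\begin{theorem}
\label{thm_unif}
Given an $\omega$BS-automaton for the complement of $L \subseteq (\SigmaI \times \SigmaO)^\omega$, it is decidable whether $L$ has a regular uniformization. If so, one can be computed.
\end{theorem}

Again, let $B$ be the complement of $L$ and let $\Sigma = \SigmaI \times \SigmaO$. We describe an input by the types among which Player~$O$ can choose when she answers it. A \emph{menu} is an upward closed subset of~$K$. Writing ${\uparrow}$ for upward closure, define
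\begin{align*}
\ma_a &= {\uparrow}\{ \tp{\{(a,b)\}} \mid b \in \SigmaO \} &&\text{for $a \in \SigmaI$,}\\
\ma\mb &= {\uparrow}\{ \kappa\lambda \mid \kappa \in \ma,\ \lambda \in \mb \},\\
\me^\sharp &= {\uparrow}\{ \kappa\lambda^+\kappa' \mid \kappa,\lambda,\kappa' \in \me \} &&\text{for idempotent $\me$.}
\end{align*}
The product is associative and monotone with respect to inclusion. The operation~$\sharp$ reflects that a finite-state device enters a loop on every long repetition. Let $M$ be the least set of menus that contains all $\ma_a$ and is closed under both operations. It is computable by Lemma~\ref{lem_effective}.

A \emph{stabilisation semigroup}~\cite{Col13} is a finite ordered semigroup with a monotone map~$\sharp$ from idempotents to idempotents such that $e^\sharp \le e$, $(e^\sharp)^\sharp = e^\sharp$, and $(ab)^\sharp = a(ba)^\sharp b$ whenever $ab$ and $ba$ are idempotent.

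\begin{lemma}
\label{lem_stab}
Ordered by inclusion, $M$ is a stabilisation semigroup.
\end{lemma}

\begin{proof}
Clearly, $\sharp$ is monotone. Let $\me$ be idempotent. We have $\me^\sharp \subseteq \me$, because $\kappa\lambda^+\kappa' \ge \kappa\lambda\kappa'$. From $\me\me = \me$ we get $\me\me^\sharp = \me^\sharp = \me^\sharp\me$. Hence, $\me^\sharp\me^\sharp \subseteq \me^\sharp$. The inequalities
\[
\kappa\lambda^+\kappa' \ge (\kappa\lambda^+\lambda)(\lambda\lambda^+\kappa')
\quad\text{and}\quad
\kappa\lambda^+\kappa' \ge (\kappa\lambda^+\lambda)(\lambda\lambda^+\lambda)^+(\lambda\lambda^+\kappa')
\]
show first that $\me^\sharp$ is idempotent and then that $(\me^\sharp)^\sharp = \me^\sharp$.

Now, let $\ma\mb$ and $\mb\ma$ be idempotent. Every element of $(\ma\mb)^\sharp$ is above some
\[
\kappa_1\lambda_1 (\kappa\lambda)^+ \kappa_2\lambda_2 \;\ge\; \kappa_1 \, (\lambda_1\kappa)(\lambda\kappa)^+(\lambda\kappa_2) \, \lambda_2
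\]
with $\kappa,\kappa_1,\kappa_2 \in \ma$ and $\lambda,\lambda_1,\lambda_2 \in \mb$. Thus, $(\ma\mb)^\sharp \subseteq \ma(\mb\ma)^\sharp\mb$. By symmetry, $(\mb\ma)^\sharp \subseteq \mb(\ma\mb)^\sharp\ma$, which gives $\ma(\mb\ma)^\sharp\mb \subseteq \ma\mb(\ma\mb)^\sharp\ma\mb = (\ma\mb)^\sharp$. \qed
\end{proof}

A \emph{computation} for $w \in \SigmaI^+$ is an ordered tree labeled by $M$ whose leaves are labeled $\ma_a$ for the successive letters~$a$ of~$w$. Every inner node either has two children and is labeled by the product of their labels, or has at least three children with the same idempotent label~$\me$ and is labeled~$\me^\sharp$. By Lemma~\ref{lem_stab} and Colcombet's theorem on the existence of computations~\cite[Section~3]{Col13}, applied with threshold two, there is a bound~$h$ such that every word has a computation of height at most~$h$.

\begin{lemma}
\label{lem_criterion}
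$L$ has a regular uniformization if and only if $\ma\me \times \me$ contains a safe pair for all $\ma \in M$ and all idempotent $\me \in M$.
\end{lemma}

\begin{proof}
First, let $R$ be the graph of a regular uniformization. As $R$ is $\omega$-regular, there is a morphism~$\mu$ from $\Sigma^+$ to a finite semigroup, say of size~$m$, such that every set $[x][y]^\omega$ is contained in $R$ or disjoint from it. Here, $[x]$ denotes the regular language $\mu^{-1}(\mu(x))$. We say that $w \in \SigmaI^+$ \emph{forces} $\ma$ if $\tp{[x]} \in \ma$ for every $x \in \Sigma^+$ with projection~$w$.

Every menu in $M$ is forced by some word. The letter~$a$ forces $\ma_a$. If $w$ forces $\ma$ and $w'$ forces $\mb$, then $ww'$ forces $\ma\mb$, since $[x][x'] \subseteq [xx']$. Finally, let $w$ force an idempotent~$\me$, so that all its powers force~$\me$. Let $x$ have projection~$w^{m+2}$. Two of the prefixes of $x$ with projections $w,\ldots,w^{m+1}$ have the same image. Thus, $x = x_1x_2x_3$ with $\mu(x_1x_2) = \mu(x_1)$, where each $x_i$ projects to a positive power of~$w$. Then $[x_1][x_2]^+[x_3] \subseteq [x]$, so $\tp{[x]} \in \me^\sharp$. Hence, $w^{m+2}$ forces $\me^\sharp$.

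Now, let $w$ force $\ma$ and let $w'$ force an idempotent~$\me$. Some word in $R$ has projection~$ww'^\omega$. By Ramsey's theorem, it factorizes as $xy_1y_2\cdots$ such that $x$ projects into $ww'^+$, and the $y_i$ project into $w'^+$ and have the same image. The set $[x][y_1]^\omega$ is contained in~$R$, and thus is disjoint from~$B$. So $(\tp{[x]},\tp{[y_1]})$ is a safe pair in $\ma\me \times \me$.

For the converse, we say that $X \subseteq \SigmaI^+$ \emph{offers} $\ma$ if for every $\kappa \in \ma$ there is a regular $R_\kappa \subseteq \Sigma^+$ of type at most $\kappa$ whose projection contains~$X$. Then $\{a\}$ offers $\ma_a$, and Lemma~\ref{lem_congruence} yields the following.
\begin{itemize}
\item A finite union of sets offering $\ma$ offers $\ma$.
\item If $X$ offers $\ma$ and $Y$ offers $\mb$, then $XY$ offers $\ma\mb$.
\item If $X$ offers an idempotent~$\me$, then $XX^+X$ offers $\me^\sharp$, by means of the languages $R_\kappa R_\lambda^+ R_{\kappa'}$.
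\end{itemize}
Let $X_\ma$ be the set of words that have a computation of height at most $h$ with root label~$\ma$. By induction on the height, $X_\ma$ offers $\ma$. By the choice of~$h$, these finitely many sets cover $\SigmaI^+$. Hence, by Ramsey's theorem, the sets $X_\ma X_\mb^\omega$ cover $\SigmaI^\omega$.

Fix $\ma$ and $\mb$, and let $\me = \mb^j$ be an idempotent power of~$\mb$. Then $X_\ma X_\mb^j$ offers $\ma\me$ and $X_\mb^j$ offers~$\me$. Pick a safe pair $(\kappa,\lambda) \in \ma\me \times \me$ and corresponding languages $R_\kappa$ and $R_\lambda$. The $\omega$-regular language $R_\kappa R_\lambda^\omega$ is disjoint from~$B$, and its projection contains $X_\ma X_\mb^\omega$.

The union of these languages over all $\ma$ and $\mb$ is an $\omega$-regular subset of $L$ with projection $\SigmaI^\omega$. By Siefkes' theorem~\cite{Siefkes75}, it contains the graph of a regular uniformization. \qed
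\end{proof}

Theorem~\ref{thm_unif} follows, as the criterion of Lemma~\ref{lem_criterion} can be checked. In the positive case, enumerate B\"uchi automata until one accepts the graph of a total function that is disjoint from~$B$.

Two variants of Theorems~\ref{thm_games} and~\ref{thm_unif} come for free. If correctness is required only for inputs in an $\omega$BS-regular set, such as the domain of a WMSO$+$U relation, then intersect $B$ with this assumption. If Player~$O$ observes only one component of each input letter, then project the hidden component out of~$B$.

Skrzypczak~\cite{Skr14} proved that two disjoint $\omega$B-regular languages, or two disjoint $\omega$S-regular languages, can always be separated by an $\omega$-regular one. For $\omega$BS-regular languages this fails, as $B_0$ and its complement show, but we can now decide it.

\begin{corollary}
Given $\omega$BS-regular languages $D_0$ and $D_1$, it is decidable whether some $\omega$-regular language contains $D_1$ and is disjoint from~$D_0$.
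\end{corollary}

\begin{proof}
Let $\SigmaO = \{0,1\}$ and let $B$ contain the pairs $(\alpha,\beta)$ with $\alpha \in D_{1-\beta(0)}$. For every regular uniformization of the complement of~$B$, the inputs with first output letter~$1$ form a separator. Conversely, every separator yields such a uniformization. \qed
\end{proof}

\section{Path Quantifiers Collapse on Regular Trees}
\label{sec_trees}

A \emph{tree}~$t$ labels the nodes $\{0,1\}^*$ by letters, and $t_v$ denotes its subtree at~$v$. It is \emph{regular} if it has finitely many distinct subtrees. Regular trees are the unfoldings of finite-state systems. A \emph{branch} is the set of nodes on an infinite path from the root.

We present WMSO$+$UP~\cite{Boj14} with set variables only. The atomic formulas state that $X \subseteq Y$, that all nodes of $X$ have a given label, or that some node of $X$ has its left (right) child in~$Y$. There are quantifiers over finite sets and over branches, and the unbounding quantifier. Single nodes and paths that start below the root can be expressed by these means.

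\begin{theorem}
\label{thm_trees}
For every WMSO$+$UP sentence, one can compute an MSO sentence that is equivalent to it on all regular trees. Hence, it is decidable whether a WMSO$+$UP sentence has a regular model.
\end{theorem}

The second claim follows from the first by Rabin's theorem~\cite{Rabin72}: satisfiability of MSO on trees is decidable, and every satisfiable sentence has a regular model. We start with a single path quantifier. For the next lemma, the labels of a tree are placed on its edges.

\begin{lemma}
\label{lem_branch}
Given an $\omega$BS-regular language~$B$, one can compute an MSO sentence that holds in a regular tree if and only if the label of some branch is in~$B$.
\end{lemma}

\begin{proof}
Let $\psi$ state that the edges can be annotated by $K$ so that every branch yields a word in~$W$. Let $t$ be regular. If no branch is in~$B$, then the graph of subtrees of $t$ avoids~$B$. Unfolding the annotation from Lemma~\ref{lem_graphs} shows that $t$ satisfies~$\psi$.

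Conversely, let $t$ satisfy~$\psi$. Since $t$ is regular, it is definable in MSO. So, by Rabin's theorem, some witnessing annotation makes the annotated tree regular. Its graph of subtrees has a valid annotation, and thus avoids $B$ by Lemma~\ref{lem_graphs}. Hence, $\neg\psi$ is as required. \qed
\end{proof}

For a tuple~$\bar X$ of $k$ sets of nodes, we define the \emph{theory} $\thy_d(t,\bar X)$ by induction on~$d$. The theory $\thy_0(t,\bar X)$ records which atomic formulas hold, which of the sets are empty, and which contain the root. The theory $\thy_{d+1}(t,\bar X)$ consists of $\thy_0(t,\bar X)$ and three sets of theories of the form $\thy_d(t,\bar XY)$:
\begin{itemize}
\item the set $\Fin$ of those obtained from finite sets~$Y$,
\item the set $\Unb$ of those obtained from arbitrarily large finite sets~$Y$, and
\item the set $\Br$ of those obtained from branches~$Y$.
\end{itemize}
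For fixed $d$ and $k$, theories range over a finite computable set. The truth value of a formula of quantifier depth at most $d$ can be read off $\thy_d$. Since emptiness is recorded, $\Fin$ determines $\thy_d(t,\bar X\emptyset)$.

Theories \emph{compose}: $\thy_d(t,\bar X)$ can be computed from the root label, the memberships of the root in~$\bar X$, and the theories~$\thy_d$ of the two immediate subtrees with the restrictions of~$\bar X$. This is clear for $d = 0$. In the induction step, a finite set is a choice at the root together with finite sets in both subtrees. It can be arbitrarily large if and only if one of these two can. A branch consists of the root, a branch in one subtree, and the empty set in the other.

Let $\theta_{d,k}(v)$ be the theory $\thy_d$ of $t_v$ with $k$ empty sets. For a branch $\pi = v_0v_1v_2\cdots$, the $i$-th \emph{side tree} is the subtree at the sibling of $v_{i+1}$. The \emph{$(d,k)$-trace} of $\pi$ is the infinite word whose $i$-th letter consists of the label of~$v_i$, the direction from $v_i$ to $v_{i+1}$, and the value of $\theta_{d,k}$ at the root of the $i$-th side tree. The $(d+1,k)$-trace determines the $(d,k+1)$-trace letter by letter.

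\begin{lemma}
\label{lem_theories}
For all $d$ and $k$ and every theory~$\sigma$, the following can be computed.
\begin{enumerate}
\item For every $J \subseteq \{1,\ldots,k\}$, a WMSO$+$U sentence on infinite words with this property. Let $t$ be regular, let $\pi$ be a branch, and let $X_j = \pi$ for $j \in J$ and $X_j = \emptyset$ otherwise. Then the $(d,k)$-trace of $\pi$ satisfies the sentence if and only if $\thy_d(t,\bar X) = \sigma$.
\item An MSO formula that defines, in every regular tree, the set of nodes~$v$ with $\theta_{d,k}(v) = \sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We proceed by induction on~$d$, for all $k$ at once. For $d = 0$, both claims hold with first-order formulas. For $d+1$, it suffices to express, for every theory~$\sigma$ of depth~$d$ with $k+1$ sets, whether it belongs to $\Fin$, $\Unb$, and $\Br$.

\emph{First claim.} Every finite set~$Y$ is disjoint from the subtree at some~$v_n$. By composition, $\thy_d(t,\bar XY)$ is obtained by a finite-state \emph{evaluation} along $v_{n-1},\ldots,v_0$. It starts with the theory of $t_{v_n}$, which the induction hypothesis expresses on the suffix of the trace from position~$n$. At each position $i < n$, it uses whether $v_i \in Y$, and the theory of the $i$-th side tree with its part of~$Y$. The possible values of the latter are exactly the $\Fin$-component of the $i$-th letter of the trace, and the choices at different positions are independent. An evaluation can be encoded by finite sets of positions. So WMSO$+$U can express $\sigma \in \Fin$.

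Call position~$i$ \emph{active} if $Y$ contains $v_i$ or meets the $i$-th side tree. This can be read off the evaluation. Using the unbounding quantifier, let $\chi_\sigma$ state that there are evaluations with result~$\sigma$ and arbitrarily many active positions. Since $t$ has finitely many subtrees, there is a common bound on the size of all finite subsets of side trees whose theory is not in the $\Unb$-component of that side tree. Therefore, $\sigma \in \Unb$ holds if and only if $\chi_\sigma$ holds, or some evaluation with result~$\sigma$ uses a theory from the $\Unb$-component of a letter at that letter's position.

Finally, a branch~$Y$ is either equal to~$\pi$, which is covered by the induction hypothesis for $J \cup \{k+1\}$, or it leaves $\pi$ at some~$v_n$. In the second case, it contains $v_0,\ldots,v_n$, contributes a theory from the $\Br$-component of the $n$-th letter, and is empty in $t_{v_{n+1}}$ and in the earlier side trees. Again, a finite evaluation yields the theory.

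\emph{Second claim.} We describe the formulas for the root. For other nodes, they are relativized to the subtree. By the induction hypothesis, $\theta_{d,k+1}$ is MSO-definable.

To express $\sigma \in \Fin$, guess a finite set~$Y$ and a finite prefix-closed set of nodes that contains~$Y$. Then evaluate this set bottom-up by composition, starting with the values of $\theta_{d,k+1}$ just below it.

By the induction hypothesis, $\sigma \in \Br$ holds if and only if the $(d,k+1)$-trace of some branch satisfies a certain WMSO$+$U sentence. The letters of the traces form an MSO-definable edge labeling. It is regular, as the label of an edge depends only on its direction and the subtree at its source. So Lemma~\ref{lem_branch} applies.

It remains to treat $\Unb$. Take $\chi_\sigma$ for $J = \emptyset$. This sentence only refers to labels, directions, and $\Fin$-components, which we have just defined in MSO. By Lemma~\ref{lem_branch}, it therefore suffices to show that $\sigma \in \Unb$ holds if and only if the trace of some branch satisfies~$\chi_\sigma$. The implication from right to left is clear.

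For the other one, note that a finite set~$Y$ with at most $m$ active positions on every branch has fewer than $2^m$ elements. This follows by induction on~$m$, since every branch through the lowest common ancestor of $Y$ is active there. Hence, a large enough set~$Y$ with theory~$\sigma$ has two active positions $i < j$ on one branch such that $t_{v_i} = t_{v_j}$ and the parts of $Y$ in these two subtrees have the same theory.

Write $v_j = v_iu$. Replace the part of $Y$ in $t_{v_j}$ by a copy of its part in $t_{v_i}$, and repeat this at $v_iu^2$, $v_iu^3$, and so on. By composition, each of the resulting finite sets has theory~$\sigma$. They have arbitrarily many active positions on the branch $v_iu^\omega$, whose trace thus satisfies~$\chi_\sigma$. \qed
\end{proof}

The truth of a sentence of quantifier depth~$d$ is determined by the value of $\theta_{d,0}$ at the root. So the second claim of Lemma~\ref{lem_theories} proves Theorem~\ref{thm_trees}.

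\section{Conclusion}

We solved Church's problem for WMSO$+$U, and more generally for complements of $\omega$BS-regular languages. The existence of a finite-state solution is decidable without lookahead, with bounded lookahead, and with regular lookahead on the whole input. All three results rest on a finite algebra of types of languages. The same algebra shows that WMSO$+$UP has no more expressive power than MSO on regular trees.

Our results concern finite-state solutions only. In particular, they do not address arbitrary strategies with unbounded lookahead, the question raised at the end of~\cite{Zim15}. We also have not determined the exact complexity of our problems, and we do not claim that the bounds on memory and lookahead in Section~\ref{sec_games} are tight. Another natural question is whether one can decide the existence of a uniformization that is definable in WMSO$+$U rather than in MSO.

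\end{document}
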